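\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PA}{\mathrm{P\Sigma Aut}}
\newcommand{\PO}{\mathrm{P\Sigma Out}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\F}{F}
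\DeclareMathOperator{\FP}{FP}

\begin{document}

\title[A rank formula for BNSR-invariants]{A rank formula for the BNSR-invariants of pure symmetric automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of pure symmetric automorphisms, or outer automorphisms, of the free group $F_n$. To each character $\chi$ of $G$ we attach an integer $\rk(\chi)$, measuring how economically $\chi$ can be assembled from characters that involve few basis elements. We prove, in all degrees $m$, that $[\chi]\in\Sigma^m(G)$ if and only if $m<\rk(\chi)$, provided $\chi$ satisfies a combinatorial condition that we call being unmixed. The ``only if'' direction holds for every character, and an example shows that the other direction does not. All non-negative characters are unmixed, and the kernel of a discrete one is of type $\F_{n-c-1}$ but not $\FP_{n-c}$, where $c$ is the number of components of its support graph. The main tool is a vanishing theorem, with arbitrary local coefficients, for generic slices of the space of cacti.
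\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The finiteness properties of the coabelian subgroups of a group $G$ are governed by the Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^m(G)$, which are nested open subsets of the sphere of characters of $G$. To compute them is to find, for each character $\chi$, the first degree $m$ in which $[\chi]\notin\Sigma^m(G)$. The model for such a computation is that of Meier, Meinert and VanWyk for right-angled Artin groups \cite{MMV98}.

We study this problem for the group $\PA_n$ of automorphisms of $F_n=\langle x_1,\dots,x_n\rangle$ preserving the conjugacy class of each $x_i$, and for its quotient $\PO_n$ by the inner automorphisms. These are often called the \emph{McCool groups}. Orlandi-Korner determined $\Sigma^1(\PA_n)$ \cite{OK00}. Zaremsky proved that for positive characters of $\PA_n$ the first excluded degree is $n-1$, and conjectured that this is both the generic and the largest value \cite{Zar18}. Ershov and Zaremsky proved the conjecture and its outer version, and gave a sufficient condition for membership in $\Sigma^2$ \cite{EZ25}. Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez P\'erez have extended the homological form of this ``dense or empty'' theorem to many other groups \cite{AEM26}. These results leave open what happens at non-generic characters, where the first excluded degree can lie anywhere between $1$ and $n-1$. We give a formula for that degree.

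From now on $J=\{1,\dots,n\}$, and either $G=\PA_n$ and $N=J\cup\{0\}$, or $G=\PO_n$ and $N=J$. We assume $|N|\ge 3$. Let $\alpha_{i,j}$ be the automorphism that conjugates $x_i$ by $x_j$ and fixes the other basis elements. Given a character $\chi$, put $a_{i,j}=\chi(\alpha_{i,j})$, and for $\PA_n$ also put $a_{0,j}=-\sum_{i\in J\setminus\{j\}}a_{i,j}$. In both cases $\chi$ becomes an array whose \emph{columns} $(a_{i,j})_{i\in N\setminus\{j\}}$, for $j\in J$, sum to zero. Say $\chi$ is \emph{supported} on $W\subseteq N$ if $a_{i,j}=0$ unless $i,j\in W$. The \emph{rank} of $\chi$ is
\[
\rk(\chi)=\min\Bigl\{\sum_{\nu}(|W_\nu|-2)\ \Big|\ \chi=\sum_\nu\chi_\nu\text{ with }\chi_\nu\ne0\text{ supported on }W_\nu\Bigr\}.
\]
A set $I\subseteq N\setminus\{j\}$ is \emph{null} for column $j$ if $\sum_{i\in I}a_{i,j}=0$. We call $\chi$ \emph{unmixed} if, in each column, the minimal non-empty null sets are pairwise disjoint.

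\begin{thmA}
Let $\chi$ be a non-trivial character of $G=\PA_n$ or $\PO_n$.
\begin{enumerate}
\item If $m\ge\rk(\chi)$ then $[\chi]\notin\Sigma^m(G;\Z)$, and so $[\chi]\notin\Sigma^m(G)$.
\item If $\chi$ is unmixed then, for every $m$,
\[
[\chi]\in\Sigma^m(G)\iff[\chi]\in\Sigma^m(G;\Z)\iff m<\rk(\chi).
\]
\end{enumerate}
\end{thmA}

Being unmixed allows arbitrary zero entries and arbitrary coincidences between different columns. It can fail only when a single column has at least two positive and two negative entries, and its minimal null sets overlap. The characters of rank one in $\PA_n$ are exactly Orlandi-Korner's exceptional characters. Every character has rank at most $|N|-2$, with equality generically, so Theorem~A contains the ``dense or empty'' theorem of \cite{EZ25}. In fact the same dichotomy holds, with an explicit threshold, on every subsphere spanned by characters with two non-zero entries (Corollary~\ref{cor:dense}). The result of \cite{Zar18} on positive characters extends as follows.

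\begin{thmB}
Let $\chi\ne0$ be a character of $\PA_n$ with $\chi(\alpha_{i,j})\ge0$ for all $i\ne j$. Let $c$ be the number of components of the graph on $\{1,\dots,n\}$ that has an edge $ij$ whenever $\chi(\alpha_{i,j})>0$. Then $[\chi]\in\Sigma^m(\PA_n)$ if and only if $m<n-c$. If $\chi$ is discrete, its kernel is of type $\F_{n-c-1}$ but not $\FP_{n-c}$.
\end{thmB}

Theorem~A stops short of a computation on the whole sphere. For mixed characters we obtain only upper and lower bounds (Theorem~\ref{thm:bounds}), and the rank formula itself can fail (Example~\ref{ex:mixed}).

We work with a classifying space $Y$ that is a union of subtori of a torus. It comes from the complex of McCullough and Miller \cite{MM96}, and for $\PA_n$ it is Griffin's moduli space of cactus products \cite{Gri13}. Discarding the tori on which $\chi$ is non-trivial is a standard first step, as in \cite{MMV98,EZ25,AEM26}. For non-generic $\chi$ many tori survive. The new step is a splitting lemma, which trades the condition that $\chi$ imposes on one circle of a cactus for generic slices of $Y$ along the other circles, and gains one degree for each slicing equation. When no further trade is possible, counting degrees in a tree produces the numbers $|W|-2$.

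Section~\ref{sec:invs} collects the tools we need, and Section~\ref{sec:gps} states the bounds behind Theorem~A. Section~\ref{sec:cacti} describes $Y$ and its slices, and Section~\ref{sec:van} proves the vanishing theorem. Theorems~A and~B are deduced in Sections~\ref{sec:A} and~\ref{sec:B}.

\section{BNSR-invariants and local coefficients}\label{sec:invs}

In this section only, $G$ is the fundamental group of an arbitrary finite connected complex $Y$, with universal cover $X$.

\subsection{BNSR-invariants}

For a non-trivial character $\chi\colon G\to\R$, choose a continuous $h\colon X\to\R$ with $h(gx)=\chi(g)+h(x)$, and let $X_t$ be the largest subcomplex on which $h\ge t$. Suppose $X$ is $(m-1)$-connected. The ray $[\chi]$ lies in $\Sigma^m(G)$ if for every $t$ there is $s\le t$ such that every map $S^i\to X_t$ with $i<m$ is null-homotopic in $X_s$. The homological analog is written $\Sigma^m(G;\Z)$.

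\begin{cit}[\cite{BR88,Ren88}]\label{cit:BR}
Let $G$ be of type $\F_m$. Both invariants are open and invariant under automorphisms of $G$. We have $\Sigma^1(G)=\Sigma^1(G;\Z)$, and $\Sigma^m(G)=\Sigma^2(G)\cap\Sigma^m(G;\Z)$ for $m\ge2$. The kernel of a discrete character $\chi$ is of type $\F_m$ (respectively $\FP_m$) if and only if both $[\pm\chi]$ lie in $\Sigma^m(G)$ (respectively $\Sigma^m(G;\Z)$).
\end{cit}

The \emph{Novikov ring} $\widehat{\Z G}_\chi$ consists of the formal sums $\sum n_gg$ that have, for each $t$, only finitely many terms with $\chi(g)\le t$.

\begin{cit}[Sikorav; see Schweitzer's appendix to \cite{Bie07}]\label{cit:Sik}
If $G$ is of type $\FP_m$, then $[\chi]\in\Sigma^m(G;\Z)$ if and only if $H_i(G;\widehat{\Z G}_\chi)=0$ for all $i\le m$.
\end{cit}

Equivalently, $H^i(G;V_\chi)=0$ for $i\le m$, where $V_\chi=\Hom(\widehat{\Z G}_\chi,\Q/\Z)$. If $\chi(g)\ne0$ then $g-1$ acts invertibly on $V_\chi$. Sign conventions will not matter, since all our hypotheses are invariant under $\chi\mapsto-\chi$.

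\subsection{Compact supports}

Let $V$ be a local system of abelian groups, of any rank, on a locally compact Hausdorff space $Z$. We call $Z$ \emph{acyclic} if $H_c^i(Z;V)=0$ for all $i\ge0$. We often omit $V$, and use the same letter for its restrictions and pullbacks. The following facts are standard; see \cite{Bre97}.
\begin{itemize}
\item[(C1)] For $U\subseteq Z$ open there is a long exact sequence
\[
\cdots\to H^i_c(U)\to H^i_c(Z)\to H^i_c(Z\setminus U)\to H^{i+1}_c(U)\to\cdots.
\]
\item[(C2)] If all fibers of a continuous map $Z\to Z'$ are acyclic, then so is $Z$.
\item[(C3)] A map of compact polyhedra whose fibers are contractible polyhedra induces an isomorphism in cohomology, for any local system on the target.
\item[(C4)] A product with a half-open interval is acyclic. A torus is acyclic if $\gamma-1$ acts invertibly on $V$ for some loop $\gamma$ in it.
\end{itemize}

\subsection{Movable pairs}

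This subsection is needed only to pass from $\Sigma^m(G;\Z)$ to $\Sigma^m(G)$. It is a relative form of the $\Sigma$-invariants of finite complexes in \cite{FGS10}. For a finite complex $A$ with a map to $Y$, let $\widetilde A$ be the pullback of $X$, and define $\widetilde A_t$ using $h$.

\begin{definition}[Movable]
A pair $(A,A')$ is \emph{$m$-movable} if for every $t$ there is $s\le t$ such that every map $(D^i,\partial D^i)\to(\widetilde A,\widetilde A'\cup\widetilde A_t)$ with $i\le m$ is homotopic rel boundary to a map into $\widetilde A'\cup\widetilde A_s$. We call $A$ \emph{$m$-movable} if $(A,\emptyset)$ is.
\end{definition}

Homotopy equivalences of finite pairs change heights by a bounded amount, so they preserve movability. Induction over skeleta gives an equivalent form of the condition: for every $t$ there are $s$ and a homotopy rel $\widetilde A'\cup\widetilde A_t$ from the identity of $\widetilde A$ to a map taking the $m$-skeleton into $\widetilde A'\cup\widetilde A_s$.

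\begin{lemma}\label{lem:move}\leavevmode
\begin{enumerate}
\item If $(A,A')$ and $(A',A'')$ are $m$-movable, then so is $(A,A'')$.
\item Let $A$ be obtained from $A'$ by attaching $P\times D^d$ along $P'\times D^d\cup P\times\partial D^d$. If $(P,P')$ is $m$-movable, then $(A,A')$ is $(m+d)$-movable.
\item Let $P$ be connected, with $\chi$ non-trivial on $\pi_1(P)$. Then $P$ is $0$-movable. It is $1$-movable if the class of this character lies in $\Sigma^1(\pi_1(P))$, and $m$-movable for all $m$ if $P$ is a torus.
\item If $Y$ is aspherical and $m$-movable, then $[\chi]\in\Sigma^m(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), make the disk cellular and push it into the $m$-skeleton of $\widetilde A'\cup\widetilde A_s$. Then apply the homotopy of $\widetilde A'$ for the level $s$, extended by the identity on $\widetilde A_s$.

For (2), let $\phi_\theta$, $0\le\theta\le1$, be the homotopy of $\widetilde P$ for the level $t$. Let $\lambda\colon D^d\to[0,1]$ equal $1$ on $\frac12D^d$ and $0$ on $\partial D^d$. Let $\mu$ expand $\frac12D^d$ onto $D^d$ and project the rest radially to $\partial D^d$. The map $(x,w)\mapsto(\phi_{\lambda(w)}(x),\mu(w))$ is homotopic to the identity rel the attaching region, through maps preserving $\widetilde P_t\times D^d$. It takes $\widetilde P^{(m)}\times D^d$, which contains the new cells of dimension at most $m+d$, into $\widetilde A'\cup(\widetilde P_s\times D^d)$. This suffices, since $h$ varies by a bounded amount along $D^d$.

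For (3), lift the disk to the universal cover of $P$. For a point use that $h$ is unbounded above, and for a path use the definition of $\Sigma^1$. For a torus use that $h$ is within bounded distance of a non-constant affine function. In each case $t-s$ can be taken independent of $t$, so one $s$ works for all components of $\widetilde P$.

For (4), fill a sphere in $X$ and then move the filling.
\end{proof}

\section{Pure symmetric automorphism groups}\label{sec:gps}

We return to the notation $G$, $J$, $N$ of the introduction. By McCool's presentation \cite{McC86}, the $\alpha_{i,j}$ generate $\PA_n$ and give a basis of its abelianization. So the characters of $G$ are precisely the arrays with zero column sums. For $I\subseteq J\setminus\{j\}$ put $\alpha_{I,j}=\prod_{i\in I}\alpha_{i,j}$. Inverting all the $x_i$ induces an automorphism of $G$ that negates every character, so the BNSR-invariants of $G$ are symmetric \cite[Observation~2.3]{Zar18}.

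\begin{definition}[Triples]
A \emph{triple} is a symbol $e=(k;a,b)$ with $k\in J$ and $k,a,b\in N$ distinct. Its \emph{center} is $k$. Write $\eta_e=\eta^k_{a,b}$ for the character with entry $1$ at $(a,k)$, entry $-1$ at $(b,k)$, and all other entries $0$. For a set $F$ of triples, let $L_F$ be the real span of the $\eta_e$ with $e\in F$, and put
\[
\rho(F)=\min\sum_\nu(|W_\nu|-2).
\]
The minimum is over families of sets $W_\nu\subseteq N$, each of size at least $3$, such that every triple in $F$ has all three entries in some $W_\nu$.
\end{definition}

Clearly $\rho$ is monotone, and $\rk(\chi)\le\rho(F)$ for $\chi\in L_F$. Although we will not use this, $\rho$ is the rank function of a count matroid on triples of the kind familiar from rigidity theory \cite{Whi89}.

Let $E(\chi)$ be the set of triples $(k;a,b)$ such that no null set for column $k$ contains exactly one of $a$ and $b$. We will prove the following bounds for all characters.

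\begin{theorem}\label{thm:bounds}
Let $\chi$ be a non-trivial character of $G$. Then $[\chi]\in\Sigma^m(G)$ for $m<\rho(E(\chi))$, and $[\chi]\notin\Sigma^m(G;\Z)$ for $m\ge\rk(\chi)$.
\end{theorem}

For unmixed characters the two bounds meet.

\begin{observation}\label{obs:unmixed}
If $\chi$ is unmixed then $\rk(\chi)\le\rho(E(\chi))$.
\end{observation}

\begin{proof}
Every null set is a disjoint union of minimal ones. So the minimal null sets for column $k$ partition $N\setminus\{k\}$, and $(k;a,b)\in E(\chi)$ whenever $a$ and $b$ lie in the same one. Hence $\chi\in L_{E(\chi)}$.
\end{proof}

\section{The space of cacti}\label{sec:cacti}

\subsection{Trees and tori}

By a \emph{tree} we mean a finite bipartite tree in which one class of vertices is labeled bijectively by $N$, and the vertices of the other class are unlabeled and have degree at least two. If $0\in N$, we require $0$ to be a leaf. For $k\in J$, the components of $T\setminus\{k\}$ give a partition $\Pi_k(T)$ of $N\setminus\{k\}$. These partitions determine $T$, since two labels are at distance two exactly when no label separates them. Folding together two edges at $k$ merges two blocks of $\Pi_k(T)$ and changes no other partition. Thus any coarsening of the family $(\Pi_k(T))_k$ comes from a tree $T'$, and we write $T'\le T$. Let $\HH$ be the resulting poset of trees.

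Let $A(T)\le G$ be generated by the $\alpha_{I,k}$ with $I\in\Pi_k(T)$ and $0\notin I$. This group is free abelian and injects into the abelianization of $G$.

\begin{cit}[\cite{MM96}; see also \cite{BMMM01}, and {\cite[Section~4]{EZ25}} for $\PA_n$]\label{cit:MM}
The group $G$ acts on a contractible simplicial complex with strong fundamental domain $|\HH|$. The stabilizer of the simplex $T_0<\dots<T_r$ is $A(T_0)$.
\end{cit}

For $k\in J$ let $\T_k$ be the quotient of $(\R/\Z)^{N\setminus\{k\}}$ by the diagonal, with coordinates $y_{i,k}$. Put $\T=\prod_k\T_k$. We identify $\pi_1(\T)$ with the abelianization of $G$, with $\alpha_{i,k}$ the loop that increases $y_{i,k}$. The character $\eta^k_{a,b}$ is then induced by the homomorphism $y_{a,k}-y_{b,k}\colon\T\to\R/\Z$, which we denote by the same symbol. For a partition $\Pi$ of $N\setminus\{k\}$, let $\T_k(\Pi)$ be the subtorus where the coordinates are constant on each block. Define
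\[
\T(T)=\prod_{k\in J}\T_k(\Pi_k(T)),\qquad Y=\bigcup_{T\in\HH}\T(T).
\]
A point of $Y$ is a cactus of circles labeled by $J$, and $y_{i,k}$ is the point of circle $k$ nearest to $i$. The label $0$, if present, is a basepoint. The level sets of the coordinates of $y\in Y$ are the partitions of a tree $T(y)$, and $y\in\T(T)$ if and only if $T\ge T(y)$.

For $x\in|\HH|$ let $T_x$ be the smallest vertex of the open simplex containing $x$. Consider the compact polyhedron
\[
\YY=\{(x,y)\in|\HH|\times Y\mid y\in\T(T_x)\}.
\]
It is the homotopy colimit of the based classifying spaces $\T(T)$ of the groups $A(T)$, so it is a $K(G,1)$ by Citation~\ref{cit:MM}. The fiber of $\YY\to Y$ over $y$ is the cone $|\HH_{\ge T(y)}|$. Hence $Y$ is also a $K(G,1)$, and $Y\to\T$ induces the abelianization. Compare \cite{Gri13}.

\subsection{Moving along one circle}

\begin{definition}[Shield]
Let $y\in Y$ and let $(k;a,b)$ be a triple. A label $l\ne k$ \emph{shields} $a$ and $b$ from $k$ if, in $T(y)$, it lies on both of the geodesics $[k,a]$ and $[k,b]$. Equivalently, $l\in J$ and $\eta^l_{i,k}(y)\ne0$ for each $i\in\{a,b\}\setminus\{l\}$. Write $a\sim_kb$ if there is such a shield.
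\end{definition}

Thus $a\sim_kb$ means that the two geodesics have the same first label after $k$. Let $K_k(y)$ be the partition of $N\setminus\{k\}$ defined by this relation. It refines $\Pi_k(T(y))$. The condition $a\sim_kb$ is open, and does not involve the coordinate of $y$ in $\T_k$.

Replace each unlabeled neighbor $w$ of $k$ in $T(y)$ by vertices of degree two, one joining $k$ to each other neighbor of $w$. This gives a tree $T^k(y)\ge T(y)$ whose partition at $k$ is $K_k(y)$ and whose other partitions are those of $T(y)$.

\begin{observation}\label{obs:fiber}
Let $y\in Y$, and let $y'\in\T$ differ from $y$ only in the factor $\T_k$. Then $y'\in Y$ if and only if its coordinate in $\T_k$ lies in $\T_k(K_k(y))$. In particular $K_k(y)$ refines $\Pi_k(T)$ for all $T\ge T(y)$.
\end{observation}

\begin{proof}
If the coordinate lies in $\T_k(K_k(y))$ then $y'\in\T(T^k(y))$. Conversely, if $y'\in Y$ then $K_k(y)=K_k(y')$ refines $\Pi_k(T(y'))$.
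\end{proof}

\subsection{Slices}

\begin{definition}[Frame, slice]
A \emph{frame} $B$ is a finite list of triples $b$, each with a \emph{value} $c_b\in\R/\Z$, such that the values are linearly independent over $\Z$. Its \emph{slice} is $Y_B=\{y\in Y\mid\eta_b(y)=c_b\text{ for all }b\in B\}$.
\end{definition}

Fix a frame $B$. For a partition $\Pi$ of $N\setminus\{k\}$, let $C_k(\Pi)\subseteq\T_k(\Pi)$ be cut out by the equations of $B$ with center $k$. Let $\Gamma_k(\Pi)$ be the graph whose vertices are the blocks of $\Pi$, with one edge for each $(k;a,a')\in B$, joining the blocks of $a$ and $a'$. Independence of the values immediately gives the following.

\begin{observation}\label{obs:forest}
The set $C_k(\Pi)$ is non-empty if and only if $\Gamma_k(\Pi)$ is a forest. In that case it is a coset of $\T_k(\Pi')$, where $\Pi'$ is obtained by merging the blocks in each component. The function $\eta^k_{a,a'}$ is constant on it if and only if the blocks of $a$ and $a'$ are joined by a path, and the constant is the signed sum of the values along the path. This constant determines which members of $B$ occur in the path, and it is zero if and only if $a$ and $a'$ lie in one block of $\Pi$. \qed
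\end{observation}

In particular $Y_B$ is empty once $|B|>\dim\T$. We put $C(T)=\T(T)\cap Y_B=\prod_kC_k(\Pi_k(T))$. A \emph{$k$-coset} is a coset in $\T$ of some $\T_k(\Pi)$. The \emph{$k$-fiber} of $y\in Y_B$ is the set of points of $Y_B$ that differ from $y$ only in $\T_k$. By Observation~\ref{obs:fiber} it is a copy of $C_k(K_k(y))$, and so it is a $k$-coset.

\section{Topology of slices}\label{sec:van}

For a local system $V$ on $Y_B$, let $E(V)$ be the set of triples $e=(k;a,b)$ such that every $k$-coset in $Y_B$ on which $\eta_e$ is non-constant is acyclic. Since $\eta^k_{a,c}=\eta^k_{a,b}+\eta^k_{b,c}$, the triples in $E(V)$ with center $k$ define an equivalence relation on $N\setminus\{k\}$. Restricting $V$ to a smaller slice can only enlarge $E(V)$. This section proves the following.

\begin{theorem}[Vanishing]\label{thm:van}
For every frame $B$ and every local system $V$ on $Y_B$, we have $H^i(Y_B;V)=0$ for all $i<\rho(E(V))-|B|$.
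\end{theorem}

\subsection{Summands}

Let $\YY_B$ be the preimage of $Y_B$ in $\YY$. By (C3) we may identify $H^*(\YY_B;V)$ with $H^*(Y_B;V)$. For a set $F$ of triples and a function $\tau\colon F\to\R/\Z$, define
\begin{align*}
\HH(\tau)&=\{T\in\HH\mid C(T)\ne\emptyset,\text{ and }\eta_e\equiv\tau(e)\text{ on }C(T)\text{ for all }e\in F\},\\
U(\tau)&=\{(x,y)\in\YY_B\mid T_x\in\HH(\tau)\},\qquad H^*_B(\tau)=H^*_c(U(\tau);V).
\end{align*}
The set $U(\tau)$ is open, since $T_{x'}\le T_x$ for $x'$ near $x$. For fixed $F$ these sets are disjoint, and only finitely many are non-empty. If all triples in $F$ have center $k$, we also define
\[
\Omega_B(\tau)=\{y\in Y_B\mid\eta_e\equiv\tau(e)\text{ on the $k$-fiber of $y$, for all }e\in F\}.
\]

\begin{lemma}\label{lem:summands}
Let $\tau\colon F\to\R/\Z$.
\begin{enumerate}
\item If $F\subseteq F'\subseteq E(V)$, the inclusions give $H_B^*(\tau)=\bigoplus_{\tau'}H_B^*(\tau')$, summed over the extensions $\tau'$ of $\tau$ to $F'$. In particular $H^*(Y_B;V)=\bigoplus_{\tau'\colon F'\to\R/\Z}H^*_B(\tau')$.
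\item For any $F$, the group $H^i_B(\tau)$ is a direct summand of $H^i(Y_B;V')$ for some local system $V'$ with $E(V')\supseteq E(V)\cup F$.
\item If all triples in $F$ have center $k$, then $\Omega_B(\tau)$ is open and $H^*_c(\Omega_B(\tau))\cong H^*_B(\tau)$, compatibly with the maps to $H^*(Y_B;V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Project $U(\tau)\setminus\bigcup U(\tau')$ to $|\HH|$. Each non-empty fiber is some $C(T)$ on which $\eta_e$ is non-constant for some $e\in F'$. If $e$ has center $k$, then $C(T)$ is fibered by acyclic $k$-cosets. Now apply (C2) and (C1).

(2) For a triple $f$, let $V^f$ be the local system of Laurent series $V((z))$, with the monodromy along each loop $\gamma$ multiplied by $z^{\deg(\eta_f\circ\gamma)}$. If this degree is non-zero then $\gamma-1$ is invertible, by a geometric series. So every coset on which $\eta_f$ is non-constant is acyclic for $V^f$. Where $\eta_f$ is constant we have $V^f\cong V((z))$. This contains $V$ as a summand, and a torus that is acyclic for $V$ is acyclic for $V((z))$. Thus $E(V^f)\supseteq E(V)\cup\{f\}$. Let $V'$ be obtained by doing this for each $f\in F$ in turn. Then $H^i_B(\tau)$ is a summand of $H^i_c(U(\tau);V')$, which is a summand of $H^i(Y_B;V')$ by~(1).

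(3) The fiber of $\YY_B\setminus U(\tau)\to Y_B$ over $y$ is the realization of the poset $\mathcal P$ of trees $T\ge T(y)$ with $T\notin\HH(\tau)$. For $T\ge T(y)$, membership in $\HH(\tau)$ depends only on $\Pi_k(T)$. By Observation~\ref{obs:fiber}, $\mathcal P$ is empty if $y\in\Omega_B(\tau)$. Otherwise $T^k(y)\in\mathcal P$. For $T\in\mathcal P$, let $T'$ have the partition of $T$ at $k$ and those of $T(y)$ elsewhere. Then $T\mapsto T'$ is a poset map $\mathcal P\to\mathcal P$ with $T\ge T'\le T^k(y)$, so $\mathcal P$ is contractible. Hence the compact space $\YY_B\setminus U(\tau)$ maps onto $Y_B\setminus\Omega_B(\tau)$ with contractible fibers. Apply (C3) and the five lemma.
\end{proof}

\subsection{The splitting lemma}\label{sec:split}

Fix a triple $e=(j;p,q)$, and let $\Omega\subseteq Y_B$ be the open set where $p\sim_jq$. By Observation~\ref{obs:forest}, $\Omega=\Omega_B(e\mapsto0)$. For $k\in J\setminus\{j\}$, let $O_k$ be the open set where $k$ shields $p$ and $q$ from $j$, so that $\Omega=\bigcup_kO_k$. Let $F_k$ be the set of triples with center $k$ whose other two entries lie in $\{j,p,q\}$.

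The shields at $y\in\Omega$ form a set $S(y)$, linearly ordered by distance from $j$ in $T(y)$. A shield $k$ is the last one exactly when $k\in\{p,q\}$ or $p\not\sim_kq$, which is a closed condition. Let
\[
Z_{S,k}=\{y\in\Omega\mid S(y)=S\text{ and $k$ is the last shield}\}.
\]
The sets where $|S(y)|\le r$ are closed in $\Omega$. The set where $|S(y)|=r$ is the topological disjoint union of the $Z_{S,k}$ with $|S|=r$. Along a $k$-fiber $C$, neither the relation $\sim_k$ nor the shields other than $k$ can change. Therefore
\begin{equation}\label{eq:fiber}
Z_{S,k}\cap C\text{ is either empty or all of }O_k\cap C.\tag{$*$}
\end{equation}

\begin{lemma}[Splitting]\label{lem:split}
There are finitely many disjoint open sets $\Omega_\nu\subseteq\Omega$ whose inclusions give $H^*_c(\Omega)=\bigoplus_\nu H^*_c(\Omega_\nu)$, and each of which has one of the following types.
\begin{itemize}
\item[(I)] $\Omega_\nu=\Omega_B(\tau)$ for some $k$ and some nowhere zero $\tau\colon F_k\to\R/\Z$.
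\item[(II)] $H^i_c(\Omega_\nu)\cong H^{i-d}_{B'}(\tau)$ for all $i$, for some $\tau$ and some frame $B'$ extending $B$ by $d\in\{1,2\}$ triples.
\end{itemize}
If $p\in J$, one of these sets has $H^i_c(\Omega_\nu)\cong H^{i-1}(Y_{B'};V)$, where $B'$ extends $B$ by $(p;q,j)$.
\end{lemma}

\begin{proof}
Choose $0<\delta<\varepsilon<\frac12$ so that $\delta$, $\varepsilon$ and the values of $B$ are independent, and no non-zero sum of distinct values of $B$, taken with signs, lies in $[-\varepsilon,\varepsilon]$. By Observation~\ref{obs:forest}, if some $\eta^k_{a,b}$ takes a non-zero value in $[-\varepsilon,\varepsilon]$ at $y$, then it is non-constant on the $k$-fiber of $y$. We define an open set $O'_k\subseteq O_k$ for each $k$. Below, ``constant'' means constant on the $k$-fiber of the point in question.

First let $k\notin\{p,q\}$. Put $u=\eta^k_{p,j}$ and $v=\eta^k_{q,j}$. Then $O_k$ is the set where $u$ and $v$ are non-zero, and there we regard them as numbers in $(0,1)$. Let $O'_k$ be the union of the four open sets defined by:
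\begin{itemize}
\item[(a)] $0<u<\delta<v<\varepsilon$;
\item[(b)] $0<u<\delta$, and $v$ or $v-u$ is a non-zero constant;
\item[(c)] $\delta<v<\varepsilon$, and $u$ or $v-u$ is a non-zero constant;
\item[(d)] $u$, $v$ and $v-u$ are all non-zero constants.
\end{itemize}
By the choice of $\varepsilon$, these sets are disjoint and lie in $O_k$, and $u\ne v$ on each. So $k$ is the last shield throughout $O'_k$.

Let $C$ be a $k$-fiber that meets $O_k$ and on which $p\not\sim_kq$, that is, $v-u$ is not identically zero. We claim that $C\cap(O_k\setminus O'_k)$ is acyclic. Since $C$ is a $k$-coset, $(u,v)$ makes it a torus bundle over its image. The sets $C\cap O_k$ and $C\cap O'_k$ are the preimages of sets $D\supseteq D'$ in the open unit square, as follows.
\begin{itemize}
\item If none of $u,v,v-u$ is constant, $D$ is the square and $D'$ is the rectangle in (a).
\item If only $u$ or only $v$ is constant, $D$ is an open segment and $D'$ is the open subsegment given by (c) or (b), respectively.
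\item If only $v-u$ is constant, its value is some $c\in(\varepsilon,1-\varepsilon)$. Then $D$ consists of the two open segments $v=u+c$ and $u=v+1-c$. Condition (b) selects an open subsegment of the first, and (c) an open subsegment of the second.
\item If all three are constant, $D=D'$ is a point.
\end{itemize}
Each component of $D$ is thus an open cell, and meets $D'$ in one open cell of the same dimension. The bundle is trivial over each cell, so $H^*_c(C\cap O'_k)\to H^*_c(C\cap O_k)$ is an isomorphism. This proves the claim.

Next let $k=p$, and put $v=\eta^p_{q,j}$, so $O_p=\{v\ne0\}$. Let $O'_p$ be the union of the set where $0<v<\delta$ and the set where $v$ is a non-zero constant. In the same way, $C\cap(O_p\setminus O'_p)$ is acyclic for every $p$-fiber $C$. The case $k=q$ is symmetric.

The sets $O'_k$ are pairwise disjoint, since the last shield is unique. Their complement in $\Omega$ is filtered by the sets $Z_{S,k}\setminus O'_k$. These are acyclic by \eqref{eq:fiber}, the claim and (C2). So $H^*_c(\Omega)=\bigoplus_kH^*_c(O'_k)$ by (C1).

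It remains to identify the pieces. The set (d) is a disjoint union of sets of type (I). So is the part of $O'_p$ where $v$ is constant. Every $p$-fiber meets $\{0<v\le\delta\}$ in the empty set or in a product with a half-open interval. So this set is acyclic, and (C1) gives
\[
H^i_c(\{0<v<\delta\})\cong H^{i-1}(\{v=\delta\}).
\]
This has type (II), with $\tau$ the empty function, and proves the last assertion of the lemma.

For (a), every $k$-fiber meeting $\{0<u\le\delta<v\le\varepsilon\}$ maps onto the whole $2$-torus. The same argument, used twice, gives
\[
H^i_c(\{0<u<\delta<v<\varepsilon\})\cong H^{i-1}_c(\{u=\delta<v<\varepsilon\})\cong H^{i-2}(\{u=\delta,\ v=\varepsilon\}).
\]
The set (b) is a disjoint union of sets $\Omega_B(f\mapsto c)\cap\{0<u<\delta\}$, where $\eta_f$ is $v$ or $v-u$, and $c$ is a signed sum of values of $B$. As before, $H^i_c$ of such a set is $H_c^{i-1}$ of $\Omega_B(f\mapsto c)\cap\{u=\delta\}$. Let $B'$ extend $B$ by the equation $u=\delta$. A path whose signed sum is $c$ cannot use the new edge, by Observation~\ref{obs:forest}. So the last set equals $\Omega_{B'}(f\mapsto c)$, and we have type (II) by Lemma~\ref{lem:summands}(3). The set (c) is handled likewise, with the equation $v=\varepsilon$.
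\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
Suppose there is a counterexample $(B,V,i)$. Choose one with $|B|$ maximal, and subject to that with $E=E(V)$ maximal. Since $\rho$ is monotone, Lemma~\ref{lem:summands}(2) gives two facts.
\begin{itemize}
\item[(M1)] $H^i_B(\tau)=0$ whenever the domain of $\tau$ is not contained in $E$.
\item[(M2)] $H^{i-d}_{B'}(\tau)=0$ for all $\tau$, whenever $B'$ extends $B$ by $d\ge1$ triples.
\end{itemize}
By Lemma~\ref{lem:summands}(1) there is $\sigma\colon E\to\R/\Z$ with $H^i_B(\sigma)\ne0$. In particular $\HH(\sigma)$ is non-empty. We will show that $|B|\ge\rho(E)$, which forces $i<0$, a contradiction.

\medskip
\emph{Step 1: If $\eta_f$ is constant on $C(T)$ for each $T\in\HH(\sigma)$, then $f\in E$.}
Indeed, $U(\sigma)$ is then the disjoint union of the $U(\tau)$ over the extensions $\tau$ of $\sigma$ to $E\cup\{f\}$. One of these has $H^i_B(\tau)\ne0$, so $f\in E$ by (M1).

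\medskip
\emph{Step 2: If $e=(j;p,q)\in E$ and $\sigma(e)=0$, then for some $k\in J\setminus\{j\}$ we have $F_k\subseteq E$, and $\sigma$ is nowhere zero on $F_k$.}
Consider the image of $H^i_c(\Omega)$ in $H^i(Y_B;V)=\bigoplus_{\sigma'\colon E\to\R/\Z}H^i_B(\sigma')$. By Lemma~\ref{lem:summands}(1) and (3), it contains $H^i_B(\sigma)$. Now decompose $H^i_c(\Omega)$ by Lemma~\ref{lem:split}. Pieces of type (II) contribute nothing, by (M2). Pieces of type (I) with $F_k\not\subseteq E$ contribute nothing, by (M1). Each remaining piece $\Omega_B(\tau)$ has image the sum of the $H^i_B(\sigma')$ with $\sigma'$ extending $\tau$. So $\sigma$ extends one of these $\tau$.

\medskip
\emph{Step 3: Let $(k;a,b)\in E$. If $a\in J$ then $(a;k,b)\in E$. Moreover, in each $T\in\HH(\sigma)$ the median of $k,a,b$ is either $k$ or a label in the $E$-class of $a$ at $k$.}
Suppose first that $\sigma(k;a,b)\ne0$. In every $T\in\HH(\sigma)$ the vertex $k$ separates $a$ from $b$, so it is the median. If $a\in J$, then $k$ and $b$ lie in one block of $\Pi_a(T)$, so $(a;k,b)\in E$ by Step~1.

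Suppose now that $\sigma(k;a,b)=0$. Step~2 gives $l\in J\setminus\{k\}$ such that all triples $(l;w,w')$ with $w,w'\in\{k,a,b\}\setminus\{l\}$ lie in $E$ and have non-zero $\sigma$-value. So $l$ is the median in every $T\in\HH(\sigma)$. By the first case, $(w;l,w')\in E$ for all such $w,w'$ with $w\in J$. Taking $w=k$ shows that $l$ is in the class of $a$ and $b$ at $k$. If $a\in J\setminus\{l\}$, taking $w=a$ shows that $l$, $k$ and $b$ are in one class at $a$. If $a=l$, we already have $(a;k,b)\in E$.

\medskip
\emph{Step 4: Counting.}
Call $W\subseteq N$ a \emph{cluster} if $|W|\ge3$ and $W\setminus\{k\}$ is an $E$-class at $k$ for some $k\in W\cap J$. The same then holds for every other $a\in W\cap J$. Indeed, Step~3 shows that $W\subseteq W'$ for a set $W'\ni a$ such that $W'\setminus\{a\}$ is a class at $a$, and exchanging the roles of $a$ and $k$ gives $W'\subseteq W$. In particular two distinct clusters containing $k\in J$ meet only in $k$.

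Fix $T\in\HH(\sigma)$ and a cluster $W$. Let $T_W$ be the subtree spanned by $W$, and let $d_w$ be the degree of a vertex $w$ in $T_W$. For any $k\in W\cap J$, every branch vertex of $T_W$ is the median of $k$ and two other elements of $W$, so it lies in $W$ by Step~3. Hence the vertices of $T_W$ outside $W$ have degree two. Since $\sum_w(d_w-2)=-2$ in any tree, and $d_0=1$ if $0\in W$, we get
\[
\sum_{k\in W\cap J}(d_k-1)=|W|-2.
\]

Let $k\in W\cap J$, and let $a,a'\in W\setminus\{k\}$ be distinct. Their blocks are joined by a path in $\Gamma_k(\Pi_k(T))$. The members of $B$ in this path are determined by $\sigma(k;a,a')$, so they are the same for every $T'\in\HH(\sigma)$. If $(k;b,b')$ is one of them, then $y_{a,k}-y_{b,k}$ and $y_{a,k}-y_{b',k}$ are constant on each $C(T')$. So $b,b'\in W$ by Step~1. Thus the $d_k$ blocks of $\Pi_k(T)$ that meet $W$ are connected by members of $B$ with center $k$ and all entries in $W$. There are at least $d_k-1$ such members.

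Summing over $k$, at least $|W|-2$ members of $B$ lie in $W$, and no triple lies in two clusters. Every triple of $E$ lies in some cluster. Therefore $|B|\ge\sum_W(|W|-2)\ge\rho(E)$.
\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

\subsection{The lower bound}

\begin{observation}\label{obs:EV}
Let $V$ be a local system on $Y_B$ such that $\gamma-1$ acts invertibly for each loop $\gamma$ with $\chi(\gamma)\ne0$. Then $E(V)\supseteq E(\chi)$.
\end{observation}

\begin{proof}
Let $(k;a,b)\in E(\chi)$ and let $\Pi$ separate $a$ from $b$. The block of $a$ is not null. Rotating it gives a loop with non-zero $\chi$-value in every coset of $\T_k(\Pi)$, so (C4) applies.
\end{proof}

Theorem~\ref{thm:van}, with $B$ empty and $V=V_\chi$, and Citation~\ref{cit:Sik} now give:

\begin{corollary}\label{cor:homological}
If $m<\rho(E(\chi))$ then $[\chi]\in\Sigma^m(G;\Z)$. \qed
\end{corollary}

For the homotopical invariant we redo one splitting up to homotopy. The vanishing theorem then supplies what we need about the slices, since it allows local systems that do not extend to $Y$.

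\begin{proposition}\label{prop:sigma2}
If $\rho(E(\chi))\ge3$ then $[\chi]\in\Sigma^2(G)$.
\end{proposition}

\begin{proof}
Choose $(j;p,q)\in E(\chi)$, and use the notation of Subsection~\ref{sec:split} for the empty frame. Put $O^+_k=\{0<u<v<1\}$ for $k\notin\{p,q\}$, and $O^+_k=O_k$ for $k\in\{p,q\}\cap J$. These open sets are disjoint, since $k$ is the last shield on $O_k^+$. Consider the closed sets
\[
Z=Y\setminus\Omega\ \subseteq\ Z^+=Y\setminus\textstyle\bigcup_kO^+_k\ \subseteq\ Y.
\]
By Lemma~\ref{lem:move}(1) and (4), it suffices to show that $Z$, $(Z^+,Z)$ and $(Y,Z^+)$ are $2$-movable. For each $k$, triangulate the image of $Y$ in $\prod_{l\ne k}\T_l$ so that each $\eta^l_{a,b}$ is identically zero or nowhere zero on each open simplex. Then $K_k$ is a fixed partition $\Pi$ over the interior of each simplex $\Delta$, and $\T_k(\Pi)\times\Delta\subseteq Y$.

The space $Z$ is built by attaching sets $\T_j(\Pi)\times\Delta$ along $\T_j(\Pi)\times\partial\Delta$, where $\Pi$ separates $p$ from $q$. As $\chi$ is non-trivial on these tori, $Z$ is $2$-movable by Lemma~\ref{lem:move}.

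We build $Z^+$ from $Z$ by adding the sets $Z_{S,k}\setminus O^+_k$ in order of increasing $|S|$, and each of them over simplices $\Delta$ of increasing dimension. Only $k\notin\{p,q\}$ occurs. On $Z_{S,k}$ the labels $j,p,q$ lie in distinct blocks of $K_k$. So by \eqref{eq:fiber}, the part added over the interior of $\Delta$ has fiber $\{0<v\le u<1\}\times C'$ for a torus $C'$. Put
\[
P=\{0\le v\le u\le1\}\times C',\qquad P'=P\cap\{v=0\text{ or }u=1\}.
\]
Each point of $P'\times\Delta\cup P\times\partial\Delta$ maps to a point of $Z^+$ that has fewer shields, or that lies in $Z_{S,k}$ over a proper face of $\Delta$. So this step is an attachment as in Lemma~\ref{lem:move}(2). Since $P$ deformation retracts to $P'$, the pair $(Z^+,Z)$ is $2$-movable.

Finally, let $k\notin\{p,q\}$, and let $P_k$ be a slice $\{u=\delta,\ v=\varepsilon\}$ with $0<\delta<\varepsilon<1$ independent. Normalize coordinates by $y_{j,k}=0$. Given $0\le u\le v\le1$, apply to every $y_{i,k}$ the piecewise affine map of $[0,1]$ sending $0,\delta,\varepsilon,1$ to $0,u,v,1$. By Observation~\ref{obs:fiber} this defines a map $P_k\times D^2\to Y$. It takes $P_k\times\operatorname{int}D^2$ homeomorphically onto $O_k^+$, and the boundary into $Z^+$. For $k\in\{p,q\}\cap J$ the same construction gives $P_k\times D^1\to Y$, where $P_k$ is a slice defined by one equation. So $Y$ is obtained from $Z^+$ by attaching pieces $Y_B\times D^d$ along $Y_B\times\partial D^d$, with $|B|=d\in\{1,2\}$.

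By Theorem~\ref{thm:van}, $H^i(Y_B;V)=0$ for $i\le2-d$ and all $V$ as in Observation~\ref{obs:EV}. Taking $V=\R$ with monodromy $\exp\circ\chi$ shows that $\chi$ is non-trivial on each component $P$ of $Y_B$. If $d=1$, we next take $V$ to be, on each component, the module $V_\chi$ formed for the group $\pi_1(P)$. By Citations~\ref{cit:BR} and~\ref{cit:Sik}, the class of $\chi$ lies in $\Sigma^1(\pi_1(P))$. So $Y_B$ is $(2-d)$-movable by Lemma~\ref{lem:move}(3), and $(Y,Z^+)$ is $2$-movable by Lemma~\ref{lem:move}(2).
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
If $\chi\ne0$ and $m=\rk(\chi)$, then $[\chi]\notin\Sigma^m(G;\Z)$.
\end{proposition}

\begin{proof}
Take sets $W_\nu$ realizing the rank, and let $F$ consist of all triples lying in some $W_\nu$. Then $\chi\in L_F$. Consider the integer combinations $\psi$ of the $\eta_e$, $e\in F$, that satisfy $E(\psi)\supseteq F$. This condition excludes only finitely many proper subspaces of $L_F$, so the rays of such $\psi$ are dense among the rays of $L_F$. Since $\Sigma^m(G;\Z)$ is open and symmetric, it suffices to show that $\ker\psi$ is not of type $\FP_m$. Let $V=\Q(z)$ with monodromy $z^\psi$, so $E(V)\supseteq F$.

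For a tree $T$, consider the rank of the group of homomorphisms $\T(T)\to\R/\Z$ generated by the $\eta_e$ with $e\in F$. The triples in one set $W$ contribute at most $\sum_{k\in W\cap J}(d_k-1)\le|W|-2$, where $d_k$ is the degree of $k$ in the subtree spanned by $W$. So the largest value $d$ of this rank is at most $m$. Choose a tree $T$ and triples $b_1,\dots,b_d\in F$ whose homomorphisms are independent on $\T(T)$.

After swapping its last two entries if necessary, each $b_r$ has the form $(p;q,j)$ with $j\in J$. Then $(j;p,q)\in F\subseteq E(V)$. By Lemmas~\ref{lem:summands} and~\ref{lem:split}, any frame $B$ has an extension $B'$ by $b_r$ such that $H^{i-1}(Y_{B'};V)$ is a summand of $H^i(Y_B;V)$ for all $i$. Starting from the empty frame, we obtain a frame $B$ on $b_1,\dots,b_d$ such that $H^0(Y_B;V)$ is a summand of $H^d(Y;V)$.

The slice $Y_B$ is non-empty, since the $\eta_{b_r}$ map $\T(T)$ onto $(\R/\Z)^d$. If $\T(T')$ meets $Y_B$, then the $\eta_{b_r}$ are independent on $\T(T')$, because their values are independent. By maximality of $d$, a non-zero multiple of $\psi$ is an integer combination of them on $\T(T')$. So $\psi\colon\T\to\R/\Z$ takes finitely many values on $Y_B$, and $V$ is trivial there. Hence $H^d(G;V)\ne0$. It follows that $H_d(G;\Q[z^{\pm1}])$ is not a torsion module. So $H_d(\ker\psi;\Q)$ is infinite dimensional, and $\ker\psi$ is not of type $\FP_d$.
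\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds} and Theorem~A]
Theorem~\ref{thm:bounds} follows from Corollary~\ref{cor:homological}, Propositions~\ref{prop:sigma2} and~\ref{prop:upper}, and Citation~\ref{cit:BR}. Together with Observation~\ref{obs:unmixed} it gives Theorem~A.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $F$ be a non-empty set of triples. The intersection of $\Sigma^m(G)$ with the sphere of $L_F$ is dense in that sphere if $m<\rho(F)$, and is empty otherwise.
\end{corollary}

\begin{proof}
Every $\chi\in L_F$ has $\rk(\chi)\le\rho(F)$. Outside finitely many proper subspaces of $L_F$ we have $E(\chi)\supseteq F$. Apply Theorem~\ref{thm:bounds}.
\end{proof}

\section{Proof of Theorem~B, and a mixed character}\label{sec:B}

\begin{proof}[Proof of Theorem~B]
In a non-zero column $j$ the only negative entry is $a_{0,j}$. So the minimal null sets are the support of the column and the singletons outside it. Thus $\chi$ is unmixed, and $(j;i,0)\in E(\chi)$ whenever $a_{i,j}>0$.

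For each component $D$ of the graph with $|D|\ge2$, the columns indexed by $D$ form a character supported on $D\cup\{0\}$. Hence $\rk(\chi)\le n-c$. Conversely, suppose the sets $W_\nu$ cover the triples of $E(\chi)$. For each $W_\nu$ containing $0$, join the elements of $W_\nu\setminus\{0\}$ by a path, which has $|W_\nu|-2$ edges. The resulting graph on $J$ has at most $c$ components, so it has at least $n-c$ edges. Hence $\rho(E(\chi))\ge n-c$. Now apply Theorem~\ref{thm:bounds} and Citation~\ref{cit:BR}.
\end{proof}

We end by showing that the hypothesis in Theorem~A(2) cannot be dropped.

\begin{example}\label{ex:mixed}
Let $G=\PA_4$. Let column $4$ of $\chi$ be zero. For $\{j,j',j''\}=\{1,2,3\}$ put $a_{0,j}=a_{4,j}=1$ and $a_{j',j}=a_{j'',j}=-1$. This character is not supported on a proper subset of $N$. Nor is it a sum of two characters supported on $3$-element sets, since both sets would have to contain $1$, $2$ and $3$. So $\rk(\chi)=3$. We claim that nevertheless $[\chi]\notin\Sigma^2(G;\Z)$.

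Define $f\colon Y\to(\R/\Z)^3$ by $f_j=y_{0,j}+y_{4,j}-y_{j',j}-y_{j'',j}$. If $j$ is a leaf of $T$, then $f_j=0$ on $\T(T)$. If none of $1,2,3$ is a leaf, then $T$ is a path from $0$ to $4$, and $f_j=0$ on $\T(T)$ for the middle label $j$. So $f$ lands in the $2$-skeleton $P$ of the standard cell structure on the $3$-torus.

Give $P$ the local system $\Q(z)$ with monodromy $z$ along each of its three edges $e_1,e_2,e_3$. This pulls back to the local system with monodromy $z^\chi$. Join the circles $1,2,3$ at one point, forming a rose $R$, and let $0$ and $4$ be attached anywhere on $R$. This gives a copy of $R\times R$ in $Y$, on which $f$ is the addition map. The twisted cycle $(e_1-e_2)\times(e_1-e_3)$ maps to the non-zero cellular chain $(e_1-e_2)\wedge(e_1-e_3)$, which is not a boundary since $P$ has no $3$-cells. So $H_2(G;\Q(z))\ne0$, and $\ker\chi$ is not of type $\FP_2$. The claim follows from Citation~\ref{cit:BR} and symmetry.
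\end{example}

\begin{thebibliography}{BMMM01}

\bibitem[AEM26]{AEM26}
P.~Ardaiz Gal\'e, M.~Escart\'in Ferrer and C.~Mart\'inez P\'erez, \emph{Actions with a strong fundamental domain and Sigma invariants of groups}, arXiv:2606.26033.

\bibitem[Bie07]{Bie07}
R.~Bieri, \emph{Deficiency and the geometric invariants of a group} (with an appendix by P.~Schweitzer), J. Pure Appl. Algebra \textbf{208} (2007), 951--959.

\bibitem[BR88]{BR88}
R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem[BMMM01]{BMMM01}
N.~Brady, J.~McCammond, J.~Meier and A.~Miller, \emph{The pure symmetric automorphisms of a free group form a duality group}, J. Algebra \textbf{246} (2001), 881--896.

\bibitem[Bre97]{Bre97}
G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

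\bibitem[EZ25]{EZ25}
M.~Ershov and M.~C.~B. Zaremsky, \emph{Dense and empty BNSR-invariants of the McCool groups}, arXiv:2505.18826.

\bibitem[FGS10]{FGS10}
M.~Farber, R.~Geoghegan and D.~Sch\"utz, \emph{Closed 1-forms in topology and geometric group theory}, Russian Math. Surveys \textbf{65} (2010), 143--172.

\bibitem[Gri13]{Gri13}
J.~T. Griffin, \emph{Diagonal complexes and the integral homology of the automorphism group of a free product}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 1087--1120.

\bibitem[McC86]{McC86}
J.~McCool, \emph{On basis-conjugating automorphisms of free groups}, Canad. J. Math. \textbf{38} (1986), 1525--1529.

\bibitem[MM96]{MM96}
D.~McCullough and A.~Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. \textbf{122} (1996), no.~582.

\bibitem[MMV98]{MMV98}
J.~Meier, H.~Meinert and L.~VanWyk, \emph{Higher generation subgroup sets and the $\Sigma$-invariants of graph groups}, Comment. Math. Helv. \textbf{73} (1998), 22--44.

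\bibitem[OK00]{OK00}
L.~A. Orlandi-Korner, \emph{The Bieri--Neumann--Strebel invariant for basis-conjugating automorphisms of free groups}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1257--1262.

\bibitem[Ren88]{Ren88}
B.~Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Universit\"at Frankfurt, 1988.

\bibitem[Whi89]{Whi89}
W.~Whiteley, \emph{A matroid on hypergraphs, with applications in scene analysis and geometry}, Discrete Comput. Geom. \textbf{4} (1989), 75--95.

\bibitem[Zar18]{Zar18}
M.~C.~B. Zaremsky, \emph{Symmetric automorphisms of free groups, BNSR-invariants, and finiteness properties}, Michigan Math. J. \textbf{67} (2018), 133--158.

\end{thebibliography}

\end{document}
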